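\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fF}{\mathfrak F}
\newcommand{\ff}{\mathfrak f}
\newcommand{\U}{\mathbf U}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\DHr}{\mathcal{DH}_{\mathrm{red}}}
\newcommand{\Cfin}{\mathcal C_{\mathrm{fin}}(\mathcal P)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
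\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Arbitrary quantum GKM algebras via Hall algebras]{Arbitrary quantum generalized Kac--Moody algebras via Hall algebras of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed the quantum enveloping algebra of any symmetrizable generalized Kac--Moody algebra, of countable rank and arbitrary charge, into a reduced Hall algebra of $\ZZ_2$-graded complexes over any finite field. Earlier realizations required a symmetric matrix and charges bounded in terms of the field. We give two constructions. The first stays within Hom-finite categories, and for finite charges it can be made to factor through the quantum group of an ordinary Kac--Moody algebra. The second sends the generators to simple objects and respects Green's coproduct.
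\end{abstract}

\maketitle

\section{Introduction}

The Hall algebra of an abelian category with finite $\Hom$ and $\Ext^1$ groups is spanned by the isomorphism classes of objects, and its product counts extensions. Ringel \cite{Ri} and Green \cite{Gr} found the positive part of a quantum Kac--Moody algebra, at the parameter $v=\sqrt q$, inside the Hall algebra of an acyclic quiver over $\FF_q$. Bridgeland \cite{Br} obtained the whole quantum group inside a reduced localization $\DHr$ of the Hall algebra of $\ZZ_2$-graded complexes of projectives.

The generalized Kac--Moody algebras of Borcherds \cite{Bo} also have imaginary simple roots, each with a multiplicity $m_i$ called its charge. Their quantum groups $\U_v$ were defined by Kang \cite{Ka}. Kang and Schiffmann \cite{KS} realized the positive part by a quiver with $c_i=1-a_{ii}/2$ loops at the vertex $i$, where $(a_{ij})$ is the Borcherds--Cartan matrix. Axtell and Lee extended Bridgeland's construction to infinite-dimensional projectives and embedded all of $\U_v$ \cite[Theorem 5.12]{AL}. They assume that the matrix is symmetric, with finitely many nonzero entries in each row and no zero on the diagonal, and that
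\[ m_i\le q^{c_i}\qquad\text{for all } i. \]
The strongest later result known to us is due to Lu \cite[\S4]{Lu}. He treats all finite symmetric matrices with even diagonal, using a quotient of the semi-derived Hall algebra of \cite{LP}, under the same bound on the charges. The bound is inherent in these quivers, which have only $q^{c_i}$ one-dimensional representations at $i$. Neither theorem covers the matrix $a_{ij}=-(i+j)$, $i,j\in\{-1,1,2,\dots\}$, of the Monster Lie algebra. This leaves the following question.
\begin{quote}
\emph{Given a finite field, does every symmetrizable quantum generalized Kac--Moody algebra embed in a Hall algebra of complexes over that field?}
\end{quote}

We show that the answer is yes. For any symmetrizable datum with countable index set and finite or countably infinite charges, and for any $q$, we construct embeddings
\[ \Xi\colon \U_v\hookrightarrow\DHr(\cR). \]
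Large charges could be simulated by repeating vertices and dividing by further central elements, but no such quotient is taken here. There are three main results.
\begin{itemize}
\item The category $\cR$ can be chosen Hom-finite, so that the target is Bridgeland's original algebra (Theorem \ref{thm:A}). For finite rank and finite charges, $\cR$ is the module category of a finite-dimensional hereditary algebra, which in the symmetric case is the path algebra of an acyclic quiver.
\item If all charges are finite, then for every $t\in\CC^\times$ that is not a root of unity, $\U_t$ is a subalgebra of the quantum group of an ordinary Kac--Moody algebra (Theorem \ref{thm:B}).
\item Alternatively, $\cR$ can be chosen within the framework of \cite{AL} so that the generators go to simple objects. Then $\Xi$ respects the coproduct on the Borel part (Theorem \ref{thm:C}).
\end{itemize}
For acyclic quivers the first and third properties cannot in general be combined (Remark \ref{rem:no}). We also prove that the Hall algebra of complexes of \cite{AL} is always associative (Theorem \ref{thm:assoc}). In \cite{AL} this is obtained only after localization and under additional finiteness conditions.

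The first construction replaces an imaginary vertex by a generalized Kronecker quiver and subdivides one arrow repeatedly. Each subdivision yields a new element of the same degree, cuspidal in a larger subcategory, and these elements supply the charge. The functors involved are those of the edge contractions of Li \cite{Li} and Rele \cite{Re}, and limits of subdivisions occur in \cite{SS}. For an isotropic vertex our elements are analogues of Schiffmann's central elements for the cyclic quiver \cite{Sc}. The use of cuspidal elements and of the positivity of Green's form goes back to Sevenhant and Van den Bergh \cite{SV}. For Lie algebras, embeddings of generalized Kac--Moody algebras into Kac--Moody algebras were studied by Naito \cite{Na}. The second construction replaces one loop at each imaginary vertex by a ring with infinitely many rational points.

\subsection{Assumptions}\label{ss:ass}
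Let $\cR$ be an abelian category and $\cP$ its subcategory of projectives. Let $\cA$ consist of the objects $A$ for which every $\Hom(M,A)$ is finite. We call $\cR$ \emph{admissible} if it satisfies the axioms of \cite[\S1.1]{AL}:
\begin{enumerate}[(a)]
\item $\cR$ is essentially small and $\FF_q$-linear;
\item $\cR$ is hereditary and has enough projectives;
\item direct sums can be cancelled in $\cP$;
\item the classes of objects of $\cA$ span $K(\cR)\otimes\QQ$;
\item for $P\in\cP$ and $A\in\cA$, the number $|\Hom(P,A)|$ depends on $A$ only through its class in $K(\cR)$.
\end{enumerate}
Then $\cA$ is closed under subobjects, quotients and extensions, and its nonzero objects have nonzero classes. If $\cR$ is Hom-finite, then (c)--(e) are automatic and we are in the setting of \cite{Br}.

\subsection{Notation}
We put $k=\FF_q$ and $v=\sqrt q>0$. The class of $M$ in $K(\cR)$ is $\hat M$, and $a_A=|\Aut A|$. A full subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions.

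\section{Hall algebras of complexes}

Throughout this section $\cR$ is admissible.

\subsection{Hall algebras}
The pairing $\langle M,A\rangle=\dim_k\Hom(M,A)-\dim_k\Ext^1(M,A)$ on $\cR\times\cA$ extends uniquely to a $\QQ$-valued bilinear form on $K(\cR)$ \cite[\S2.3]{AL}. We put $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$. The twisted Hall algebra $\cH=\bigoplus_{\gamma\in K(\cR)}\cH_\gamma$ has a $\CC$-basis of isomorphism classes $[A]$, $A\in\cA$, with
\begin{equation}\label{eq:hall}
[A][B]=\frac{v^{\langle A,B\rangle}}{|\Hom(A,B)|}\sum_{\xi\in\Ext^1(A,B)}[C_\xi]
=v^{\langle A,B\rangle}a_Aa_B\sum_C g^C_{A,B}\frac{[C]}{a_C}.
\end{equation}
Here $C_\xi$ is the middle term of $\xi$, and $g^C_{A,B}$ counts the subobjects of $C$ isomorphic to $B$ with quotient isomorphic to $A$. Green's form $([A],[B])_H=\delta_{A,B}\,a_A$ is positive definite on the real span of this basis.

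Let $\cW\subset\cA$ be wide. An element $x=\sum_C f(C)[C]/a_C\in\cH_\gamma$ supported on $\cW$ is \emph{cuspidal in $\cW$} if $\sum_C f(C)g^C_{A,B}/a_C=0$ for all nonzero $A,B\in\cW$. By \eqref{eq:hall} this is equivalent to
\begin{equation}\label{eq:cusp}
\sum_{\xi\in\Ext^1(A,B)}f(C_\xi)=0\qquad\text{for all nonzero }A,B\in\cW.
\end{equation}

The extended algebra $\widetilde\cH$ is obtained by adjoining a group of elements $K_\alpha$, $\alpha\in K(\cR)$, with $K_\alpha[A]K_{-\alpha}=v^{(\alpha,\hat A)}[A]$. If objects of $\cA$ have finitely many subobjects, it is a bialgebra \cite{Gr}, \cite[\S2.4]{AL}, with $\Delta K_\alpha=K_\alpha\otimes K_\alpha$ and
\[ \Delta[C]=\sum_{A,B}v^{\langle A,B\rangle}g^C_{A,B}\,[A]K_{\hat B}\otimes[B]. \]

\subsection{Associativity}
For a $\ZZ_2$-graded complex $N=(N_1\rightleftarrows N_0)$, write $B_iN\subset Z_iN\subset N_i$ for the boundaries and cycles, and $HN$ for the homology with zero differential. Let $\Cfin$ be the category of complexes of projectives with homology in $\cA$.

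We recall from \cite[\S3]{AL} that a complex of projectives is a direct sum $C_f\oplus C_g^*$. Here $C_f$ has $d_1=f\colon P\to Q$ injective and $d_0=0$, and $*$ is the shift. Acyclic complexes of projectives are contractible, and $\Ext^1$ is finite on $\Cfin$. If $M$ has projective terms, extensions of $M$ by any complex $N$ split termwise. So $\Ext^1(M,N)$ is the odd cohomology of the complex of graded maps from $M$ to $N$.

For such $M$, and any $N$ with homology in $\cA$, put
\[ h(M,N)=q^{\langle M_0,B_0N\rangle+\langle M_1,B_1N\rangle}\,|\Hom(M,HN)|. \]
In particular $h(C_f,N)=q^{\langle Q,B_0N\rangle+\langle P,Z_1N\rangle}|\Hom(\cok f,H_0N)|$. This shows that $h$ agrees on $\Cfin$ with the function defined in \cite[\S3.6]{AL}. It also shows that
\begin{equation}\label{eq:hfin}
h(M,N)=|\Hom(M,N)|\qquad\text{if the terms of $N$ lie in $\cA$}.
\end{equation}
Indeed, a map $C_f\to N$ is given by a map $\cok f\to H_0N$, a lift $Q\to Z_0N$ of it, and a lift $P\to N_1$ of the resulting map $P\to B_0N$.

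The Hall algebra $\cH(\Cfin)$ has the isomorphism classes of $\Cfin$ as a basis, and
\[ [M][N]=\frac{v^{\langle M_0,N_0\rangle+\langle M_1,N_1\rangle}}{h(M,N)}\sum_{\xi\in\Ext^1(M,N)}[X_\xi], \]
where $X_\xi$ is the middle term of $\xi$.

\begin{thm}\label{thm:assoc}
The algebra $\cH(\Cfin)$ is associative.
\end{thm}

\begin{proof}
Let $L,M,N\in\Cfin$. Call $\bar N=N/N'$ a \emph{finite model} of $N$ if $N'$ is acyclic and $\bar N$ has terms in $\cA$. The decomposition $C_f\oplus C_g^*$ shows that $HN$ is one. By heredity $N'$ has projective terms, so it is contractible and $\Ext^1(-,N)=\Ext^1(-,\bar N)$ on $\Cfin$. The sequences $0\to B_iN'\to B_iN\to B_i\bar N\to0$ are exact, so \eqref{eq:hfin} gives
\begin{equation}\label{eq:model}
h(L,N)=q^{\langle L_0,B_0N'\rangle+\langle L_1,B_1N'\rangle}\,|\Hom(L,\bar N)|.
\end{equation}

Take extensions $0\to M\to X\to L\to0$ and $0\to N\to Y\to M\to0$, with classes $\xi$ and $\eta$. Let $\kappa_\xi$ and $\kappa'_\eta$ be the orders of the kernels of the maps from $\Ext^1(L,N)$ to $\Ext^1(X,N)$ and to $\Ext^1(L,Y)$. We claim that
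\begin{equation}\label{eq:kappa}
\kappa_\xi\,h(X,N)=h(L,N)\,h(M,N),\qquad \kappa'_\eta\,h(L,Y)=h(L,M)\,h(L,N).
\end{equation}
The first equality follows from \eqref{eq:model} and the long exact sequence for $\Hom(-,\bar N)$. For the second, choose a finite model $\bar M=M/M'$. Since $\Ext^1(M',N)=0$, the subcomplex $M'$ lifts to $Y$. Then $\bar Y=Y/(N'\oplus M')$ is a finite model of $Y$ and an extension of $\bar M$ by $\bar N$. Now use \eqref{eq:model} and the long exact sequence for $\Hom(L,-)$.

Fix cocycles representing all the classes $\xi$ and $\eta$. Let $W(\xi,\eta)$ be the set of odd maps $w\colon L\to N$ with $dw+wd+\eta\xi=0$, modulo coboundaries. It is either empty or a torsor under $\Ext^1(L,N)$. Each $w$ determines, up to isomorphism, a complex
\[ Z(\xi,\eta,w)=N\oplus M\oplus L\qquad\text{with differential}\qquad
\begin{pmatrix}d&\eta&w\\0&d&\xi\\0&0&d\end{pmatrix}. \]
The assignment $w\mapsto(\eta,w)$ maps $W(\xi,\eta)$ onto the set of classes in $\Ext^1(X,N)$ that restrict to $\eta$, with fibres of size $\kappa_\xi$. Likewise $W(\xi,\eta)$ maps onto the set of classes in $\Ext^1(L,Y)$ lying over $\xi$, with fibres of size $\kappa'_\eta$. By \eqref{eq:kappa}, both $([L][M])[N]$ and $[L]([M][N])$ are therefore equal to
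\[ \frac{1}{h(L,M)\,h(L,N)\,h(M,N)}\sum_{\xi,\eta}\ \sum_{w\in W(\xi,\eta)}[Z(\xi,\eta,w)], \]
multiplied by the same power of $v$.
\end{proof}

\subsection{Localization and reduction}
The algebra $\DHr(\cR)$ is obtained from $\cH(\Cfin)$ by inverting the acyclic complexes and setting the shift-invariant acyclic complexes equal to $1$. For Hom-finite $\cR$ it is Bridgeland's algebra, by \eqref{eq:hfin}. We use the following description of it.

\begin{prop}[{\cite[Propositions 3.18, 4.9 and Lemmas 4.1, 4.2]{AL}}]\label{prop:AL}
The algebra $\DHr(\cR)$ has a basis of elements $K_\alpha E_{A,B}$, indexed by $\alpha\in K(\cR)$ and isomorphism classes $A,B$ in $\cA$, where $K_\alpha K_\beta=K_{\alpha+\beta}$ and $E_{0,0}=1$. Moreover:
\begin{enumerate}[(i)]
\item The maps $E\colon[A]\mapsto E_A=E_{A,0}$ and $F\colon[A]\mapsto F_A=E_{0,A}$ are algebra homomorphisms on $\cH$. Conjugation by $K_\alpha$ multiplies $E_A$ by $v^{(\alpha,\hat A)}$ and $F_A$ by $v^{-(\alpha,\hat A)}$.
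\item The map $x\otimes K_\alpha\otimes y\mapsto E(x)K_\alpha F(y)$ is injective on $\cH\otimes\CC[K(\cR)]\otimes\cH$.
\item Writing $\iota(f)$ for the class of $\im f$, we have
\begin{align*}
E_AF_B&=\sum_{f\colon A\to B}v^{\langle\iota(f),\hat A-\hat B\rangle}K_{-\iota(f)}E_{\ker f,\,\cok f},\\
F_BE_A&=\sum_{f\colon B\to A}v^{\langle\iota(f),\hat B-\hat A\rangle}K_{\iota(f)}E_{\cok f,\,\ker f}.
\end{align*}
\end{enumerate}
\end{prop}

\subsection{Commutation relations}
Let $\pi\colon\DHr(\cR)\to\CC[K(\cR)]$ be the projection that keeps the basis elements $K_\alpha E_{0,0}$ and kills the others.

\begin{lem}\label{lem:comm}
Let $x,y\in\cH_\gamma$.
\begin{enumerate}[(i)]
\item We have $\pi(E(x)F(y))=(x,y)_HK_{-\gamma}$ and $\pi(F(y)E(x))=(x,y)_HK_\gamma$.
\item If $\Hom(A,B)=0=\Hom(B,A)$, then $[F_B,E_A]=0$.
\item If $\gamma\ne0$, both $x$ and $y$ are supported on a wide subcategory $\cW$, and one of them is cuspidal in $\cW$, then
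\[ [F(y),E(x)]=(x,y)_H\,(K_\gamma-K_{-\gamma}). \]
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are immediate from Proposition \ref{prop:AL}(iii). For (iii), let $A,B\in\cW$ have class $\gamma$, so that the powers of $v$ in those formulas are $1$. The number of maps $A\to B$ with kernel $A'$, image $L$ and cokernel $B'$ is $g^A_{L,A'}\,g^B_{B',L}\,a_L$, and these three objects lie in $\cW$. Since $\hat A'=\hat B'$, we have $A'=0$ if and only if $B'=0$.

Now sum over $A$ and $B$ with the coefficients $x_A$ and $y_B$ of $x$ and $y$. The terms with $A',L,B'$ all nonzero cancel by cuspidality. Only zero maps and isomorphisms remain, so
\[ E(x)F(y)=\sum x_Ay_BE_{A,B}+(x,y)_HK_{-\gamma}. \]
In the same way $F(y)E(x)=\sum x_Ay_BE_{A,B}+(x,y)_HK_\gamma$.
\end{proof}

\section{Quantum generalized Kac--Moody algebras}

\subsection{Definitions}
A \emph{datum} $(\bb,\bm)$ consists of an index set $I\subset\{1,2,\dots\}$, a symmetric integer matrix $\bb=(b_{ij})_{i,j\in I}$, and charges $m_i\in\{1,2,\dots,\infty\}$, subject to the following conditions. The $b_{ii}$ are even, and $b_{ij}\le0$ for $i\ne j$. If $b_{ii}>0$, then $m_i=1$ and $d_i=b_{ii}/2$ divides every $b_{ij}$; such an index is \emph{real}. The other indices are \emph{imaginary}, and for them we put $d_i=1$ and $c_i=1-b_{ii}/2\ge1$.

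Every integral symmetrizable Borcherds--Cartan matrix gives such a $\bb$ when multiplied by a suitable symmetrizer, which has to be doubled if an odd diagonal entry appears. Evenness is forced in any Hall algebra realization, because $(\hat A,\hat A)=2\langle A,A\rangle$.

Let $J$ be the set of pairs $(i,l)$ with $l$ an integer, $1\le l\le m_i$. For $r=(i,l)$ and $s=(j,l')$ put $r\cdot s=b_{ij}$, and write $K_r=K_i$, $d_r=d_i$, and so on. Let $t\in\CC^\times$ not be a root of unity. Let $\fF$ be the free algebra on $\theta_r$, $r\in J$, graded by $\mathbb N[J]$. The \emph{Serre elements} are the commutators $\theta_r\theta_s-\theta_s\theta_r$ for $r\cdot s=0$, and
\[ \sum_{n=0}^{N}(-1)^n\begin{bmatrix}N\\n\end{bmatrix}_{t^{d_r}}\theta_r^{N-n}\theta_s\theta_r^n\qquad(r\text{ real},\ s\ne r,\ N=1-r\cdot s/d_r). \]
Let $\ff$ be the quotient of $\fF$ by the ideal they generate.

The algebra $\U_t=\U_t(\bb,\bm)$ is generated by commuting invertible elements $K_i$, $i\in I$, and by $E_r,F_r$, $r\in J$. The $E_r$ satisfy the Serre relations, so do the $F_r$, and
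\[ K_rE_sK_r^{-1}=t^{r\cdot s}E_s,\qquad K_rF_sK_r^{-1}=t^{-r\cdot s}F_s,\qquad [E_r,F_s]=\delta_{rs}\frac{K_r-K_r^{-1}}{t-t^{-1}}. \]
Other customary denominators amount to rescaling the $F_r$. For a symmetric matrix this is the algebra of \cite{AL}. Multiplication gives a surjection
\begin{equation}\label{eq:tri}
\ff\otimes\CC[K_i^{\pm1}]_{i\in I}\otimes\ff\longrightarrow\U_t.
\end{equation}

\subsection{The bilinear form}
As in \cite[\S1.2]{Lus}, give $\fF\otimes\fF$ the product $(x\otimes y)(x'\otimes y')=t^{|y|\cdot|x'|}xx'\otimes yy'$. Let $\Delta_0\colon\fF\to\fF\otimes\fF$ be the algebra map making each $\theta_r$ primitive. There is a symmetric form on $\fF$ with $(1,1)=1$, $(\theta_r,\theta_s)=\delta_{rs}$ and $(xy,z)=(x\otimes y,\Delta_0z)$. The adjoints $\partial_r$ and $\partial'_r$ of right and left multiplication by $\theta_r$ satisfy
\[ \partial_r(xy)=x\,\partial_ry+t^{r\cdot|y|}(\partial_rx)y,\qquad \partial'_r(xy)=(\partial'_rx)y+t^{r\cdot|x|}x\,\partial'_ry. \]
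The antipode is given by
\[ S(\theta_{r_1}\cdots\theta_{r_n})=(-1)^nt^e\,\theta_{r_n}\cdots\theta_{r_1},\qquad e=\sum_{j<j'}r_j\cdot r_{j'}. \]
The Serre elements are primitive, by the standard computation \cite[\S1.4]{Lus}. So all of this structure descends to $\ff$.

The next statement is the quantum Gabber--Kac theorem; see \cite{SV,KT,AS} for versions of it. We include a proof along the known lines, since we need it for every $t$.

\begin{prop}\label{prop:GK}
The form on $\ff$ is nondegenerate.
\end{prop}

\begin{proof}
Otherwise let $x\ne0$ be a homogeneous element of the radical, of degree $\beta=r_1+\dots+r_n$ with $n$ minimal. Then $n\ge2$, all $\partial_r$ and $\partial'_r$ kill $x$, and $x$ is primitive by minimality. Thus $Sx=-x$ and $x=S^2x=t^{2e}x$. It follows that
\begin{equation}\label{eq:cas}
\sum_jr_j\cdot(\beta-r_j)=2e=0.
\end{equation}

We claim that $r\cdot\beta\le0$ for every real $r$. Put $\ad y=\theta_ry-t^{r\cdot|y|}y\theta_r$, and let $L$ be the subalgebra generated by all $\ad^p\theta_s$ with $p\ge0$ and $s\ne r$. The map $\ad$ is a skew derivation, so by the Serre relations it is locally nilpotent on $L$. We have $\partial_rL=0$ and $\ff=\sum_pL\theta_r^p$. Write $x=\sum_{p\le N}y_p\theta_r^p$ with $y_p\in L$ and $y_N\ne0$. Then $\partial_r^Nx$ is a nonzero multiple of $y_N$, so $N=0$ and $x\in L$. On the other hand, with $\tau=t^{r\cdot r}$, induction on $p\ge1$ gives
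\[ \partial'_r(\ad^px)=(1+\tau+\dots+\tau^{p-1})\,(1-t^{2r\cdot\beta}\tau^{p-1})\,\ad^{p-1}x. \]
If $r\cdot\beta>0$, this shows that $\ad^px\ne0$ for all $p$, a contradiction. The claim follows.

Hence a real $r_j$ contributes a negative term to \eqref{eq:cas}, and an imaginary $r_j$ contributes a nonpositive one. So all $r_j$ are imaginary and $r_j\cdot r_{j'}=0$ for $j\ne j'$. The $\theta_{r_j}$ then commute, and $\ff_\beta$ is spanned by one monomial $\prod\theta_r^{n_r}$. Its pairing with itself is $\prod n_r!\ne0$, a contradiction.
\end{proof}

\subsection{A criterion for embedding}
In this subsection $t=v$ and $\cR$ is admissible.

\begin{prop}\label{prop:crit}
Let $\gamma_i\in K(\cR)$, $i\in I$, be linearly independent, with $(\gamma_i,\gamma_j)=b_{ij}$. Let $x_r\in\cH_{\gamma_r}$, $r\in J$, be nonzero elements with real coefficients, and put $\nu_r=(x_r,x_r)_H$. Suppose that
\begin{equation}\label{eq:crit}
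[F(x_s),E(x_r)]=\delta_{rs}\,\nu_r\,(K_{\gamma_r}-K_{-\gamma_r})\qquad(r,s\in J).
\end{equation}
Then there is an injective algebra homomorphism $\Xi\colon\U_v\to\DHr(\cR)$ with
\[ \Xi(E_r)=E(x_r),\qquad\Xi(F_r)=\frac{F(x_r)}{\nu_r(v^{-1}-v)},\qquad\Xi(K_i)=K_{\gamma_i}. \]
Moreover, the algebra map $\varphi\colon\fF\to\cH$, $\theta_r\mapsto x_r$, satisfies
\begin{equation}\label{eq:iso}
(\varphi w,\varphi w')_H=\nu_{s_1}\cdots\nu_{s_n}\,(w,w')\qquad\text{for }w\in\fF,\ w'=\theta_{s_1}\cdots\theta_{s_n}.
\end{equation}
\end{prop}

\begin{proof}
For \eqref{eq:iso} we may assume that $w$ is a word and that $w$ and $w'$ have the same degree $\beta$ in $K(\cR)$, since otherwise both sides vanish. By Lemma \ref{lem:comm}(i), the left side is the coefficient of $K_\beta$ in $\pi(F(\varphi w')E(\varphi w))$. From \eqref{eq:crit} we get, for $y\in\fF$,
\[ F(x_s)E(\varphi y)=E(\varphi y)F(x_s)+\nu_sE(\varphi\partial_sy)K_{\gamma_s}-\nu_sK_{-\gamma_s}E(\varphi\partial'_sy). \]
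Use this to move each factor $F(x_s)$ to the right. We obtain a linear combination of terms $K_{\beta_+-\beta_-}E(\varphi u)F(\varphi u')$. Here $u,u'$ are words of a common degree $\beta_0$ in $K(\cR)$, the classes $\beta_\pm$ are sums of $\gamma_i$, and $\beta_++\beta_-+\beta_0=\beta$.

By Lemma \ref{lem:comm}(i), $\pi$ sends such a term to a multiple of $K_{\beta-2\beta_--2\beta_0}$. So it contributes to the coefficient of $K_\beta$ only if $\beta_-=\beta_0=0$, that is, only if the middle term of the commutation formula was chosen at every step. The total contribution is $\nu_{s_1}\cdots\nu_{s_n}\,\partial_{s_1}\cdots\partial_{s_n}w$. This proves \eqref{eq:iso}.

A Serre element $y$ has real coefficients and lies in the radical of the form. So $(\varphi y,\varphi y)_H=0$ by \eqref{eq:iso}, and $\varphi y=0$ by positivity. Conversely, $\ker\varphi$ lies in the radical by \eqref{eq:iso}. By Proposition \ref{prop:GK}, $\varphi$ induces an injection $\ff\to\cH$.

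All defining relations of $\U_v$ now hold, so $\Xi$ is well defined. Its composite with the surjection \eqref{eq:tri} is injective by Proposition \ref{prop:AL}(ii). Hence $\Xi$ is injective.
\end{proof}

\section{Realization in Hom-finite categories}

\subsection{The categories}\label{ss:cat}
For $c,N\ge1$ let $\Gamma^c_N$ be the quiver consisting of a path
\[ p_0\xrightarrow{\ \sigma_1\ }p_1\xrightarrow{\ \sigma_2\ }\cdots\longrightarrow p_{N-1}\xrightarrow{\ \sigma_N\ }p_\infty \]
and $c$ further arrows $\rho_1,\dots,\rho_c$ from $p_0$ to $p_\infty$. The dimension vector $(1,\dots,1)$ has Euler form $1-c$ with itself.

Fix a matrix $\bb$, and a number $N_i\in\{1,2,\dots,\infty\}$ for each imaginary $i$. Suppose first that $I$ and all $N_i$ are finite. We form an acyclic species with one \emph{block} for each $i\in I$. For real $i$ the block is a single vertex $p_0$ with field $\FF_{q^{d_i}}$. For imaginary $i$ it is the quiver $\Gamma^{c_i}_{N_i}$ over $k$. For $i>j$ we add an arrow from the vertex $p_0$ of block $i$ to that of block $j$, carrying a bimodule of $k$-dimension $-b_{ij}$. As $d_i$ and $d_j$ divide $b_{ij}$, we can take a direct sum of copies of the compositum of the two fields. Let $\cR$ be the category of finite-dimensional representations of this species.

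There are two ways to enlarge $\cR$.
\begin{itemize}
\item Add a block with a larger index, and extend representations by zero.
\item Replace $\Gamma^c_N$ by $\Gamma^c_{N+1}$. Place a copy of the space at $p_{N-1}$ at the new vertex $p_N$, let the new $\sigma_N$ be the identity, and let the old $\sigma_N$ become $\sigma_{N+1}$.
\end{itemize}
Both functors are exact and fully faithful, have wide image, and are injective on Grothendieck groups. Each is left adjoint to the exact functor that forgets the new vertices (and composes $\sigma_N$ with $\sigma_{N+1}$ in the second case). So both preserve projectives.

For general $I$ and $N_i$, let $\cR$ be the union of these categories along an exhaustion by finite stages. It is Hom-finite and hereditary with enough projectives, hence admissible. Let $\gamma_i\in K(\cR)$ be the class with dimension $1$ at every vertex of block $i$ and $0$ elsewhere; it is preserved by both functors. The $\gamma_i$ are linearly independent, and $(\gamma_i,\gamma_j)=b_{ij}$ by the usual formula for the Euler form.

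\subsection{Cuspidal elements}
Fix an imaginary $i$, and put $c=c_i$ and $\gamma=\gamma_i$. For finite $n\le N_i$, the representations of $\Gamma^c_n$ form a wide subcategory $\cW_n\subset\cR$, and $\cW_n\subset\cW_{n+1}$. An object of $\cW_n$ of class $\gamma$ is given by scalars $\sigma_1,\dots,\sigma_n\in k$ and a vector $\rho\in k^c$. Let $\epsilon_j$ be the indicator function of $\sigma_j=0$, and $\epsilon_0$ that of $\rho=0$. Put
\[ f_n=(1-\epsilon_0)\prod_{j=1}^n(1-q\epsilon_j),\qquad z_n=\sum_{A\in\cW_n,\ \hat A=\gamma}f_n(A)\frac{[A]}{a_A}\in\cH_\gamma. \]

\begin{lem}\label{lem:z}
The element $z_n$ is cuspidal in $\cW_n$, and
\[ (z_n,z_{n'})_H=\frac{q^c-1}{q-1}\,q^{\min(n,n')}. \]
Any $x,y$ in the span of the $z_n$ satisfy $[F(y),E(x)]=(x,y)_H(K_\gamma-K_{-\gamma})$.
\end{lem}

\begin{proof}
We check \eqref{eq:cusp}. Let $A,B\in\cW_n$ be nonzero with $\hat A+\hat B=\gamma$. Their supports are complementary; let $T$ be the support of $B$. An element of $\Ext^1(A,B)$ is an arbitrary choice of scalars on the arrows entering $T$. The arrows leaving $T$ act by zero on the middle term.

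If some $\sigma_j$ enters $T$, the sum in \eqref{eq:cusp} vanishes, because $\sum_{\sigma_j\in k}(1-q\epsilon_j)=0$. Otherwise $T$ is a proper initial segment of the path. Then the arrows $\rho_1,\dots,\rho_c$ leave $T$, and $f_n$ vanishes on every middle term.

Let $n\le n'$. The restriction of $f_{n'}$ to $\cW_n$ is $f_n$, so $(z_n,z_{n'})_H=\sum_Af_n(A)^2/a_A$. Counting orbits of $(k^\times)^{n+1}$, this equals
\[ \frac1{(q-1)^{n+1}}\sum_{\sigma,\rho}f_n(\sigma,\rho)^2=\frac{(q^c-1)\,(q(q-1))^n}{(q-1)^{n+1}}, \]
as claimed. Finally, Lemma \ref{lem:comm}(iii) applies to $z_n$ and $z_{n'}$, in either order, with $\cW=\cW_{n'}$. The last assertion follows by bilinearity.
\end{proof}

Put $x_{i,1}=z_1$ and $x_{i,n}=z_n-z_{n-1}$ for $n\ge2$. By the lemma these elements are nonzero and pairwise orthogonal, with
\begin{equation}\label{eq:norm}
(x_{i,n},x_{i,n})_H=(q^{c_i}-1)\,q^{n-1}\qquad(n\ge2).
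\end{equation}
For real $i$ put $x_{i,1}=[S_i]$, where $S_i$ is the simple object supported on block $i$.

\subsection{Embedding of $\U_v$ into Bridgeland's algebra}

\begin{thm}\label{thm:A}
Let $(\bb,\bm)$ be any datum and $q$ any prime power. Let $\cR$ be the Hom-finite category of \S\ref{ss:cat} with $N_i=m_i$. Then there is an injective algebra homomorphism
\[ \Xi\colon\U_v(\bb,\bm)\hookrightarrow\DHr(\cR) \]
with $\Xi(K_i)=K_{\gamma_i}$, $\Xi(E_{il})=E(x_{i,l})$, and $\Xi(F_{il})$ a nonzero multiple of $F(x_{i,l})$.

If $I$ and all charges are finite, $\cR$ is the module category of a finite-dimensional hereditary algebra. If moreover $d_i=1$ for all $i$, this algebra is the path algebra of an acyclic quiver.
\end{thm}

\begin{proof}
We verify \eqref{eq:crit}. There are no nonzero maps between objects supported on different blocks, so for different blocks Lemma \ref{lem:comm}(ii) applies. In a real block Lemma \ref{lem:comm}(iii) applies, since a simple object is cuspidal. In an imaginary block we use Lemma \ref{lem:z} and the orthogonality of the $x_{i,l}$. Proposition \ref{prop:crit} now gives $\Xi$. The last two assertions hold by construction.
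\end{proof}

\subsection{Embedding into a quantum Kac--Moody algebra}
Assume now that all charges are finite, and take $N_i=2m_i+1$. The simple objects $S_u$ of $\cR$ are indexed by the vertices $u$ of the species. The matrix $\bb'=\big((\hat S_u,\hat S_w)\big)$ does not depend on $q$, and all its indices are real. So it defines the quantum group $\U'_t$ of an ordinary symmetrizable Kac--Moody algebra. We mark the objects attached to $\bb'$ with a prime.

For imaginary $i$ and $1\le l\le m_i$ put
\begin{align*}
y_{i,l}&=(q-1)^{N_i+1}\,(x_{i,2l+1}-q\,x_{i,2l})\\
&=(q-1)^{N_i+1}\,\big(z_{2l+1}-(q+1)z_{2l}+q\,z_{2l-1}\big),
\end{align*}
and for real $i$ put $y_{i,1}=[S_i]$. The $y_r$ are pairwise orthogonal, so they satisfy \eqref{eq:crit} as in the proof of Theorem \ref{thm:A}. By \eqref{eq:norm}, their norms $\nu_r$ are
\begin{equation}\label{eq:nu}
(q-1)^{2N_i+2}(q^{c_i}-1)(q+1)\,q^{2l}\quad(i\text{ imaginary}),\qquad q^{d_i}-1\quad(i\text{ real}).
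\end{equation}

\begin{lem}\label{lem:Y}
For each $r=(i,l)\in J$ there is a $\ZZ[t^{\pm1}]$-linear combination $Y_r$ of words in the $\theta'_u$, independent of $q$, whose value at $t=v$ and $\theta'_u=[S_u]$ is $y_r$. Each word contains every vertex of block $i$ once and no other vertex.
\end{lem}

\begin{proof}
Only imaginary $i$ needs an argument. Put $N=N_i$, and identify $\sum f(A)[A]/a_A\in\cH_{\gamma_i}$ with the function $f$ on representations of $\Gamma^{c_i}_N$. Then
\[ z_n=(1-\epsilon_0)\prod_{1\le j<n}(1-q\epsilon_j)\prod_{n\le j<N}(1-\epsilon_j)\cdot(1-q\epsilon_N). \]
Expand this in the monomials $\epsilon_T=\prod_{j\in T}\epsilon_j$, $T\subset\{0,\dots,N\}$. The coefficient is $-1$ for $T=\{0\}$ and $(-1)^Nq^n$ for $T=\{1,\dots,N\}$. Both of these coefficients vanish for $z_{2l+1}-(q+1)z_{2l}+qz_{2l-1}$.

Regard the block as a cycle with edges $0,\dots,N$, where edge $0$ is the bundle of arrows $\rho$. By \eqref{eq:hall}, the product of the $[S_u]$ over the block, in a given order, is $v^e(q-1)^{N+1}\epsilon_T$. Here $e$ is an integer independent of $q$, and $T$ is the set of edges that point from a later factor to an earlier one. A set $T$ arises in this way exactly when reversing its edges gives an acyclic orientation. This excludes only $\{0\}$ and $\{1,\dots,N\}$.
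\end{proof}

\begin{thm}\label{thm:B}
Let $(\bb,\bm)$ be a datum with finite charges, and let $t\in\CC^\times$ not be a root of unity. There is an injective algebra homomorphism
\[ \Psi\colon\U_t(\bb,\bm)\hookrightarrow\U'_t \]
into the quantum Kac--Moody algebra of $\bb'$. It sends $E_r$ to $Y_r(E')$, $F_r$ to a nonzero multiple of $Y_r(F')$, and $K_i$ to the product of the $K'_u$ over block $i$.
\end{thm}

The charges must be finite for a graded embedding of this kind to exist, since the weight spaces of the positive part of $\U'_t$ are finite-dimensional.

\begin{proof}
For each $q$, apply Proposition \ref{prop:crit} to the $y_r$ and, using Lemma \ref{lem:comm}, to the $[S_u]$. This gives embeddings $\Xi$ of $\U_v$ and $\Xi'$ of $\U'_v$ into $\DHr(\cR)$.

Let $\mathbb A\subset\QQ(t)$ be the ring of rational functions whose only finite poles are at $0$ and at roots of unity. With $q=t^2$, the norms \eqref{eq:nu} and $\nu'_u=([S_u],[S_u])_H$ are units of $\mathbb A$. So there are units $\lambda_r\in\mathbb A$ such that, with $\Psi(F_r)=\lambda_rY_r(F')$, we have $\Xi=\Xi'\Psi$ on generators whenever $t=\sqrt q$. In particular $\Psi$ respects the defining relations at these infinitely many values of $t$.

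For $\U'_t$ the map \eqref{eq:tri} is bijective. This is the usual triangular decomposition \cite[\S3.2]{Lus}, \cite[4.21]{Ja}, whose proof only requires that $t$ is not a root of unity. Substitute the images of the generators into a defining relation of $\U_t$, and move all $E'$ to the left and all $F'$ to the right. The coefficient of each monomial in the $K'_u$ is then represented by an element $T\in\fF'\otimes\fF'$ with coefficients in $\mathbb A$.

By Proposition \ref{prop:GK}, the relation holds at a given $t$ if and only if the pairing of each $T$ with every tensor product of two words vanishes at $t$. These pairings lie in $\mathbb A$ and vanish at every $\sqrt q$, so they vanish identically. Thus $\Psi$ is a homomorphism for every $t$.

Let $Y\colon\fF\to\fF'$ be the algebra map $\theta_r\mapsto Y_r$. Applying \eqref{eq:iso} to both families of elements gives, for words $w,w'$ in $\fF$,
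\[ (Yw,Yw')'=\mu_{w'}\,(w,w'), \]
where $\mu_{w'}$ is a unit of $\mathbb A$ depending only on $w'$. This holds at every $t=\sqrt q$, hence identically. By Proposition \ref{prop:GK}, the induced map $\ff\to\ff'$ is injective for every $t$. The elements $\Psi(K_i)$ are multiplicatively independent. So the composite of $\Psi$ with \eqref{eq:tri} is injective, and therefore $\Psi$ is injective.
\end{proof}

\section{Realization by simple objects}

\subsection{A ring with many rational points}

\begin{lem}\label{lem:O}
There is a chain $\cO^{(1)}\subset\cO^{(2)}\subset\cdots$ of principal ideal domains over $k$ whose union $\cO$ has infinitely many distinct principal ideals $(\varpi_1),(\varpi_2),\dots$ with quotient $k$.
\end{lem}

\begin{proof}
We construct function fields $F_n$ of one variable, with $n$ marked places of residue field $k$. The ring $\cO^{(n)}$ is the intersection of their valuation rings, a semilocal principal ideal domain. Start with $F_1=k(x)$ and the place $x=0$.

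Given $F_n$, use weak approximation to choose $u\in F_n$ that vanishes at the marked places and has a simple pole at some other place. The pole makes $X^2-X-u$ irreducible, so it defines a quadratic extension $F_{n+1}$. By Hensel's lemma every marked place splits in $F_{n+1}$. Mark one place above each of the first $n-1$ places, and both places above the last.

Let $\varpi_l$ generate the $l$-th maximal ideal of $\cO^{(l+1)}$. It then generates the $l$-th maximal ideal of $\cO^{(n)}$ for all $n>l$, and the lemma follows.
\end{proof}

\subsection{Projective modules}
Suppose first that $I$ is finite. We form a species whose vertices are the $i\in I$, with fields $k_i=\FF_{q^{d_i}}$, together with an auxiliary vertex $i'$ with field $k$ for each imaginary $i$. At an imaginary $i$ we place $c_i-1$ loops, one arrow $i\to i'$ and one arrow $i'\to i$. For $i>j$ in $I$ we take an arrow $i\to j$ with a bimodule of dimension $-b_{ij}$, as before.

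Let $D=\prod_uk_u$, with idempotents $e_u$. Let $M$ be the $D$-bimodule of arrows, so that $e_wMe_u$ belongs to the arrows $u\to w$. Put $O_u=\cO$ if $u\in I$ is imaginary and $O_u=k_u$ otherwise, and let $O=\prod_uO_u$. Define the tensor ring
\[ R=T_O(O\otimes_DM\otimes_DO),\qquad P_u=Re_u. \]
An $R$-module is a representation of the species with an $\cO$-module structure at each imaginary vertex. The next lemma is in the spirit of Bergman's results on coproducts of rings \cite{Be}.

\begin{lem}\label{lem:proj}
Every finitely generated projective $R$-module is isomorphic to $\bigoplus_uP_u^{n_u}$ for unique integers $n_u$, and its finitely generated submodules are projective.
\end{lem}

\begin{proof}
Define $R^{(n)}$ with $\cO^{(n)}$ in place of $\cO$, so that $R=\varinjlim R^{(n)}$. Let $T$ be $R$ or $R^{(n)}$, graded by tensor degree. It is projective as a right $T_0$-module. Every $T$-module $V$ has the standard exact sequence
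\begin{equation}\label{eq:std}
0\longrightarrow T\otimes_DM\otimes_DV\longrightarrow T\otimes_{T_0}V\longrightarrow V\longrightarrow0,
\end{equation}
whose left term is projective.

Take $T=R^{(n)}$. As $T_0$ is hereditary, the middle term has projective dimension at most $1$, and hence so does $V$. Thus $T$ is left hereditary.

Let $P\subset T^N$ be a finitely generated projective module, filtered by tensor degree. Then $\gr P$ is a graded submodule of $T^N$, so it is projective. By the graded Nakayama lemma, $\gr P\cong T\otimes_{T_0}Q$ for a graded projective $T_0$-module $Q$. Lifting $Q\to\gr P$ to $P$ degree by degree gives a filtered map $T\otimes_{T_0}Q\to P$, which is an isomorphism because it is one on $\gr$. Now $Q\cong P/T_{>0}P$ is finitely generated and projective over a product of principal ideal domains. So $P\cong\bigoplus(Te_u)^{n_u}$.

A finitely generated projective $R$-module $P$ is induced from some $R^{(n)}$, so it has the stated form. The $n_u$ are the ranks of the components of $P/R_{>0}P$, and are therefore unique.

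Finally, a map $g$ between two such modules is induced from maps $g_n$ over $R^{(n)}$ for large $n$. By heredity $\ker g_n$ is a direct summand of the source, and it induces a direct summand of $\ker g_{n+1}$. The ranks are bounded, so these kernels stabilize. Hence $\ker g$ is a direct summand and $\im g$ is projective.
\end{proof}

\subsection{Assumptions (a)--(e)}
For finite $I$ let $\cR$ be the category of finitely presented $R$-modules. For infinite $I$ take the union of these categories over the finite initial segments of $I$, along extension by zero. No arrow leads from an old vertex to a new one, so extension by zero takes $P_u$ to $P_u$.

For imaginary $i$ and $l\ge1$, let $S_{il}$ be the module $\cO/(\varpi_l)$ at the vertex $i$, with all arrows acting by zero. For real $i$ let $S_{i1}$ be the module $k_i$ at $i$.

\begin{prop}\label{prop:ae}
The category $\cR$ is admissible, and $\cA$ consists of its finite modules. The $S_{il}$ are pairwise non-isomorphic simple objects of $\cA$. The class $\gamma_i=\hat S_{il}$ does not depend on $l$, the $\gamma_i$ are linearly independent, and $(\gamma_i,\gamma_j)=b_{ij}$.
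\end{prop}

\begin{proof}
By Lemma \ref{lem:proj}, $\cR$ is abelian, (a)--(c) hold, and $K(\cR)$ is free on the $\hat P_u$. Since $\Hom(P_u,A)=e_uA$, the objects of $\cA$ are the finite modules in $\cR$.

By \eqref{eq:std}, a finite $R$-module $A$ is finitely presented if and only if $R\otimes_OA$ is. Since $O\otimes_R(R\otimes_OA)=A$, this holds if and only if $A$ is finitely presented over $O$. In particular the $S_{il}$ lie in $\cA$, and they are clearly simple and pairwise non-isomorphic.

Finitely generated ideals of $\cO$ are principal. So a finite, finitely presented $\cO$-module is the cokernel of an injective map $\cO^n\to\cO^n$. Put $\chi_u=0$ if $O_u=\cO$ and $\chi_u=1$ otherwise. Then \eqref{eq:std} gives, for $A\in\cA$,
\begin{equation}\label{eq:class}
\hat A=\sum_u\dim_{k_u}(e_uA)\,\Big(\chi_u\hat P_u-\sum_w\dim_{k_w}(e_wMe_u)\,\hat P_w\Big).
\end{equation}
This linear map from dimension vectors to $K(\cR)$ is block triangular with respect to the order of $I$. Its diagonal blocks are $(1)$ for real $i$, and
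\[ \begin{pmatrix}1-c_i&-1\\-1&1\end{pmatrix},\qquad\text{of determinant }-c_i\ne0, \]
for imaginary $i$. So it is bijective over $\QQ$.

Every unit vector is the dimension vector of an object of $\cA$, so surjectivity gives (d). Injectivity gives (e) and the independence of the $\gamma_i$. Formula \eqref{eq:class} also shows that $\hat S_{il}$ is independent of $l$ and that
\[ \langle\gamma_i,\gamma_j\rangle=\chi_id_i\,\delta_{ij}-\dim_k(e_jMe_i). \]
Symmetrizing gives $b_{ij}$.
\end{proof}

\subsection{Embedding of $\U_v$ by simple objects}
Let $\U_v^{\ge0}$ be the subalgebra generated by the $E_r$ and $K_i^{\pm1}$, with coproduct $\Delta E_r=E_r\otimes1+K_r\otimes E_r$ and $\Delta K_i=K_i\otimes K_i$.

\begin{thm}\label{thm:C}
Let $(\bb,\bm)$ be any datum and $q$ any prime power. Let $\cR$ be the category of Proposition \ref{prop:ae}, which does not depend on $\bm$. There is an injective algebra homomorphism
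\[ \Xi\colon\U_v(\bb,\bm)\hookrightarrow\DHr(\cR) \]
given by
\[ \Xi(E_{il})=E_{S_{il}},\qquad\Xi(F_{il})=\frac{F_{S_{il}}}{(q^{d_i}-1)(v^{-1}-v)},\qquad\Xi(K_i)=K_{\gamma_i}. \]
It restricts to an embedding of bialgebras $\U_v^{\ge0}\hookrightarrow\widetilde\cH$.
\end{thm}

\begin{proof}
Each $[S_{il}]$ is cuspidal in $\cA$, with norm $q^{d_i}-1$, and there are no nonzero maps between distinct $S_{il}$. So Lemma \ref{lem:comm} gives \eqref{eq:crit}. By Propositions \ref{prop:ae} and \ref{prop:crit}, the map $\Xi$ exists and is injective.

Objects of $\cA$ are finite sets, so $\widetilde\cH$ is a bialgebra. For a simple object $S$ we have $\Delta[S]=[S]\otimes1+K_{\hat S}\otimes[S]$. Hence the two coproducts agree on generators.
\end{proof}

\begin{remark}\label{rem:no}
The compatibility with coproducts cannot in general be achieved with a finite acyclic quiver. Take $\bb=\left(\begin{smallmatrix}0&-1\\-1&2\end{smallmatrix}\right)$. Suppose that $\U_v^{\ge0}$ embeds as a bialgebra in the extended Hall algebra of such a quiver, with $K_i\mapsto K_{\gamma_i}$ and $E_{il}$ sent into $\cH_{\gamma_i}$. The images of the $E_{1l}$ are then linearly independent cuspidal elements of degree $\gamma_1$.

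The class $\gamma_1$ is isotropic, and it is indivisible because $(\gamma_1,\gamma_2)=-1$. An isotropic cuspidal degree has affine support \cite{He}, so $\gamma_1$ is the minimal imaginary root of an affine subquiver. The cuspidal elements of that degree form a space of dimension $q$ (\cite{He}; see also \cite[Theorem 1.2]{DL}). Thus $m_1\le q$, which is exactly the bound in \cite{KS,Lu}. Theorem \ref{thm:A} passes this bound by giving up the coproduct, and Theorem \ref{thm:C} passes it by using infinite-dimensional projectives.
\end{remark}

\end{document}
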